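\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\lb}{{\mathtt{[}}}
\newcommand{\rb}{{\mathtt{]}}}
\newcommand{\eqG}[3]{\sim^{#3}_{#1,#2}}
\newcommand{\eqR}[1]{\sim^{\mathrm{R}}_{#1}}
\newcommand{\eqlin}[3]{\sim^{\mathrm{lin}}_{#1,#2,#3}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Associativity conditions by counting brackets]{Associativity conditions for linear quasigroups by counting brackets}
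\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehtonen and Waldhauser classified the fine associative spectra of linear quasigroups by subgroups of $\ZZ^2$. We give a short, self-contained proof of their theorem. Brackets are read as group elements, so that an identity can be tested separately in each gap between consecutive variables. The values of the gaps lie in a single orbit of an action of $\ZZ^2$, and the classifying subgroup is the stabiliser. The same test gives the lattice of these spectra.
\end{abstract}

\maketitle

\section{Introduction}

Two ways of bracketing the product $x_1\circ\dots\circ x_n$ may define the same function even when $\circ$ is not associative. The list of all such coincidences is the \emph{fine associative spectrum} of the operation, and the numbers of distinct functions form the \emph{associative spectrum} of Cs\'ak\'any and Waldhauser \cite{CW}. Belousov \cite{Bel} showed that a quasigroup with even one nontrivial coincidence is affine over a group. This draws attention to the \emph{linear quasigroups} $x\circ y=\varphi_0(x)+\varphi_1(y)$, where $\varphi_0$ and $\varphi_1$ are automorphisms of a group that need not be abelian.

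Particular operations of this kind were studied by Hein and Huang \cite{HH} and by Huang, Mickey and Xu \cite{HMX}. The general case was settled by Lehtonen and Waldhauser \cite[Theorem~6.1]{LW}: although $\varphi_0$ and $\varphi_1$ need not commute, the fine spectrum is always given by two linear congruences for the left and right depths of the variables. More recently, Moura \cite{Mou} determined the bracketing identities of three special families of operations of arbitrary arity. We know of no proof of the general theorem other than the original one.

Here we prove this theorem in full (Theorem~\ref{thm:spectra}) from one observation. Between two consecutive variables of a bracketing stand some number $p$ of closing brackets, the symbol $\circ$, and some number $q$ of opening brackets. Give this gap the value
\[
\varphi_1^{-p}\,(\varphi_0^{-1}\varphi_1)\,\varphi_0^{q}.
\]
Then two bracketings define the same function precisely when their values agree gap by gap. Multiplication on the left commutes with multiplication on the right, so all these values lie in one orbit of an action of $\ZZ^2$, and only the stabiliser $\Lambda$ matters. The abelian group $\ZZ^2/\Lambda$ yields the same stabiliser, and hence the same spectrum.

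The proof in \cite{LW} checks by calculation that a certain set of pairs is a subgroup, and then runs two inductions along the leaves of a tree, keeping track of both group elements and depths \cite[Lemma~5.4, Proposition~5.8]{LW}. It realises the spectra case by case, by means of roots of unity and a random walk argument \cite[Example~4.9, Proposition~3.8]{LW}. All of this is dispensed with below, and we do no calculation with depths.

Our stabiliser is the subgroup of \cite[Definition~5.3]{LW}, and the vectors $\delta_i$ of Definition~\ref{def:gaps} occur, up to sign, inside the two inductions just mentioned. What is new is to make these vectors the test for equivalence, to derive the test from a group action, and to apply it to the given group and to $\ZZ^2/\Lambda$ alike. The walk around a tree that we use is the classical contour walk. Other borrowed ingredients are credited where they appear, and all are proved here. The last section, which the main theorem does not need, recovers the lattice theorem \cite[Theorem~6.3]{LW}.

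\section{Preliminaries}

\subsection{Bracketings and binary trees}

Let $B_n$ be the set of \emph{bracketings} of $x_1\circ\dots\circ x_n$. We treat them as strings, written with square brackets and with no symbol omitted; thus $B_1=\{x_1\}$ and $B_2=\{\lb x_1\circ x_2\rb\}$. The \emph{fine associative spectrum} $\sigma(\alg A)$ of a groupoid $\alg A=(A,\circ)$ relates $t,t'\in B_n$ when they induce the same operation on $A$. Like all relations below, it is a sequence of equivalence relations, one on each $B_n$.

The subterms of $t\in B_n$ are the vertices of a binary tree, and each has an \emph{address}, a word in $0$ and $1$. The address of $t$ is empty, and if $\lb t_0\circ t_1\rb$ has address $z$, then $t_0$ and $t_1$ have addresses $z0$ and $z1$. We write $\alpha_t(i)$ for the address of $x_i$. Its numbers of $0$'s and of $1$'s are the \emph{left depth} $\lambda_t(i)$ and the \emph{right depth} $\rho_t(i)$.

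Reading $t$ from left to right amounts to a walk around its tree, starting at the root. The three symbols belonging to a subterm $\lb t_0\circ t_1\rb$ with address $z$ make the moves
\begin{equation}\label{eq:walk}
z\xrightarrow{\ \lb\ }z0,\qquad z0\xrightarrow{\ \circ\ }z1,\qquad z1\xrightarrow{\ \rb\ }z,
\end{equation}
and $x_i$ is read while the walk stands at $\alpha_t(i)$.

\subsection{Equivalence relations on bracketings}

Given elements $a,b$ of a group $\alg G$, let $\gamma_z$ be the product obtained from a word $z$ by substituting $a$ for $0$ and $b$ for $1$. Let $\Lambda$ be a subgroup of $\ZZ^2$. Following \cite{LW}, for $t,t'\in B_n$ we put
\begin{align*}
t\eqG{a}{b}{\alg G}t' &\iff \gamma_{\alpha_t(i)}=\gamma_{\alpha_{t'}(i)}\ \text{ for all } i,\\
t\sim_\Lambda t' &\iff \bigl(\lambda_t(i)-\lambda_{t'}(i),\ \rho_t(i)-\rho_{t'}(i)\bigr)\in\Lambda\ \text{ for all } i.
\end{align*}
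For integers $k,a,b,m$, the relation $\eqR{k}$ requires the numbers $\rho_t(i)$ and $\rho_{t'}(i)$ to be congruent modulo $k$ for all $i$, and $\eqlin{a}{b}{m}$ requires the same of $a\lambda_t(i)+b\rho_t(i)$ and $a\lambda_{t'}(i)+b\rho_{t'}(i)$ modulo $m$. Modulus $0$ stands for equality. In other words,
\begin{equation}\label{eq:cong}
{\eqR{k}}\cap{\eqlin{a}{b}{m}}={\sim_\Lambda}
\quad\text{for}\quad
\Lambda=\{(r,s): k\mid s,\ \ m\mid ar+bs\}.
\end{equation}

\section{Gaps and equivalence modulo a group}

\begin{definition}\label{def:gaps}
Write an extra $\circ$ in front of $t\in B_n$. The \emph{$i$-th gap} of $t$ is the part of this string between $x_{i-1}$ and $x_i$, or before $x_1$ if $i=1$. It has the form
\[
\rb^{p_i}\circ\lb^{q_i}\qquad(p_i,q_i\ge0),
\]
where exponents denote repetition. If $p_i',q_i'$ are the corresponding numbers for $t'\in B_n$, we set $\delta_i:=(q_i-q_i',\ p_i'-p_i)\in\ZZ^2$.
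\end{definition}

Let $a,b$ be elements of a group $\alg G$, and put $c:=a^{-1}b$. The rule $(r,s)\cdot g:=b^sga^r$ is an action of $\ZZ^2$ on $G$. The stabiliser of $c$ is the subgroup
\[
\Lambda_{\alg G}(a,b):=\{(r,s)\in\ZZ^2: b^sca^r=c\}.
\]

\begin{proposition}\label{prop:gaps}
We have $t\eqG{a}{b}{\alg G}t'$ if and only if $\delta_1,\dots,\delta_n\in\Lambda_{\alg G}(a,b)$.
\end{proposition}

\begin{proof}
Give the symbols $\lb$, $\circ$, $\rb$ the values $a$, $c$, $b^{-1}$, so that the $i$-th gap of $t$ has the value $h_i=b^{-p_i}ca^{q_i}$. Each move in \eqref{eq:walk} multiplies $\gamma$ of the current address on the right by the value of the symbol read. Allowing for the extra $\circ$, we get
\[
c\,\gamma_{\alpha_t(i)}=h_1h_2\cdots h_i\qquad(1\le i\le n),
\]
and likewise for $t'$. Sequences in a group have the same partial products exactly when they are equal. Hence $t\eqG{a}{b}{\alg G}t'$ if and only if $b^{-p_i}ca^{q_i}=b^{-p_i'}ca^{q_i'}$ for all $i$. This equation says that $\delta_i$ fixes $c$.
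\end{proof}

\begin{corollary}\label{cor:gaps}
For every subgroup $\Lambda\le\ZZ^2$, the relation $\sim_\Lambda$ is equivalence modulo a group, and $t\sim_\Lambda t'$ if and only if $\delta_1,\dots,\delta_n\in\Lambda$. Consequently, ${\eqG{a}{b}{\alg G}}={\sim_{\Lambda_{\alg G}(a,b)}}$ for all $\alg G$, $a$, $b$.
\end{corollary}

\begin{proof}
Take the group $\ZZ^2/\Lambda$ with the cosets of $(1,0)$ and $(0,1)$ as its two designated elements (cf.\ \cite[Remark~5.9]{LW}). Then $\gamma_{\alpha_t(i)}$ is the coset of $(\lambda_t(i),\rho_t(i))$, so equivalence modulo this group is $\sim_\Lambda$. Here $\ZZ^2$ acts by translations, with stabiliser $\Lambda$, and Proposition~\ref{prop:gaps} gives the stated test. For $\Lambda=\Lambda_{\alg G}(a,b)$ this is also the test for $\eqG{a}{b}{\alg G}$.
\end{proof}

\begin{example}
In the symmetric group $S_3$, let $a=(1\,2)$ and $b=(2\,3)$. Then $a^2=b^2=1$ and $bca=c$, while $ca\ne c$. The stabiliser therefore consists of the pairs with even sum. Two bracketings are equivalent exactly when the numbers of brackets in corresponding gaps have the same parity.
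\end{example}

As in \cite[Lemma~5.17]{LW}, degenerate subgroups are handled by looking at a first difference.

\begin{lemma}\label{lem:rank}
If $\Lambda\le\ZZ^2$ has rank at most one, then $\sim_\Lambda$ is the equality relation.
\end{lemma}

\begin{proof}
Such a subgroup meets one of the coordinate axes trivially. Reflection of trees interchanges left and right depths, so we may suppose that $\Lambda$ contains no $(r,0)$ with $r\neq0$. Let $t\ne t'$, and consider the first position at which these strings differ. It does not come directly after a variable or a closing bracket, because there the next symbol is dictated by the current address: $\circ$ if it ends in $0$, and $\rb$ if it ends in $1$. So one string has an opening bracket in this position and the other has a variable, say $x_i$. Then $p_i=p_i'$ and $q_i\ne q_i'$. Thus $\delta_i\notin\Lambda$, and $t\not\sim_\Lambda t'$ by Corollary~\ref{cor:gaps}.
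\end{proof}

\section{Fine spectra of linear quasigroups}

\begin{theorem}[{Lehtonen and Waldhauser \cite[Theorem~6.1]{LW}}]\label{thm:spectra}
For a sequence $\sigma=(\sigma_n)_{n\ge1}$ of equivalence relations on the sets $B_n$, the following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\sigma$ is the fine associative spectrum of a linear quasigroup;
\item $\sigma={\eqG{a}{b}{\alg G}}$, where $\alg G$ is a group and $a,b\in G$;
\item $\sigma={\sim_\Lambda}$, where $\Lambda$ is a subgroup of $\ZZ^2$;
\item $\sigma={\eqR{k}}\cap{\eqlin{a}{b}{m}}$, where $k,a,b,m$ are nonnegative integers.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (ii). Let $x\circ y=a(x)+b(y)$, where $a$ and $b$ belong to a group $\alg G$ of automorphisms of $(A,+)$. Distributing the automorphisms over the sums, which does not change the order of the summands, shows that $t$ induces the operation
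\[
(y_1,\dots,y_n)\mapsto\gamma_{\alpha_t(1)}(y_1)+\dots+\gamma_{\alpha_t(n)}(y_n)
\]
(cf.\ \cite[Proposition~4.1]{LW}). Each $\gamma_{\alpha_t(i)}$ is recovered by setting the other arguments to $0$. Hence the fine spectrum of $(A,\circ)$ is $\eqG{a}{b}{\alg G}$. This proves both implications, since every group $\alg G$ is a group of automorphisms: it acts faithfully, by left multiplication, on the $\ZZ_2$-vector space with basis $G$ (the construction of \cite[Example~6.10]{LW}, applied to an arbitrary group).

(ii) $\Leftrightarrow$ (iii). This is Corollary~\ref{cor:gaps}.

(iii) $\Leftrightarrow$ (iv). By \eqref{eq:cong}, (iv) implies (iii). Conversely, if $\Lambda$ has rank at most one, then ${\sim_\Lambda}={\sim_{\ZZ\times\{0\}}}={\eqR{0}}\cap{\eqlin{0}{0}{0}}$ by Lemma~\ref{lem:rank}. If $\Lambda$ has rank two, choose $(w,0)\in\Lambda$ with least $w>0$, and $(-u,v)\in\Lambda$ with least $v>0$. Subtracting a multiple of $(w,0)$, we arrange that $u\ge0$. Then
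\begin{equation}\label{eq:basis}
\Lambda=\ZZ(w,0)+\ZZ(-u,v)=\{(r,s): v\mid s,\ \ vw\mid vr+us\},
\end{equation}
so ${\sim_\Lambda}={\eqR{v}}\cap{\eqlin{v}{u}{vw}}$ by \eqref{eq:cong}.
\end{proof}

\section{The lattice of fine spectra}

To tell the relations $\sim_\Lambda$ apart, we use the pairs of trees from \cite[Lemma~5.15]{LW}. In place of tabulating their depths, we write one string under the other.

\begin{lemma}\label{lem:pair}
For every subgroup $\Lambda\le\ZZ^2$ of rank two, there are bracketings $t,t'$ of the same size whose vectors $\delta_i$ generate $\Lambda$.
\end{lemma}

\begin{proof}
Write $\Lambda$ as in \eqref{eq:basis} and put $d:=2vw$, so that $d\ge2$ and $(0,d)\in\Lambda$. We omit the indices of the variables. With $Ly:=\lb y\circ x\rb$ and $Ry:=\lb x\circ y\rb$, let
\[
t:=\lb R^vL^{w-1}R^dx\circ L^ux\rb,\qquad t':=\lb R^vx\circ L^uR^{d-1}L^wx\rb.
\]
If $U$ is the string $\lb x{\circ}$ and $V$ is the string ${\circ}x\rb$, then $R^jy=U^jy\,\rb^j$ and $L^jy=\lb^jyV^j$. So $t$ and $t'$ read as follows.
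\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{rl|c|c|c|c|c|c|c|c|c|c|c|l}
 & & \scriptstyle 1 & & \scriptstyle 2 & & \scriptstyle 3 & & \scriptstyle 4 & & \scriptstyle 5 & & \scriptstyle 6 & \\
t= & \lb U^v & \lb^w & x & \circ & U^{d-1} & & x & \rb^d & V^{w-1} & \rb^v\circ\lb^u & x & & V^u\rb\\
t'= & \lb U^v & & x & \rb^v\circ\lb^u & U^{d-1} & \lb^w & x & & V^{w-1} & \circ & x & \rb^d & V^u\rb
\end{array}
\]
They differ only in the numbered columns, which contain no variables. To the vector $\delta_i$ of the gap in which they lie, these columns contribute, in order,
\[
(w,0),\quad(-u,v),\quad(-w,0),\quad(0,-d),\quad(u,-v),\quad(0,d).
\]
Thus every $\delta_i$ belongs to $\Lambda$. Since $U^{d-1}$ contains a variable, each of the first two numbered columns is the only one in its gap. Hence both generators $(w,0)$ and $(-u,v)$ occur among the $\delta_i$.
\end{proof}

\begin{theorem}[{Lehtonen and Waldhauser \cite[Theorem~6.3]{LW}}]
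Let $\mathcal L$ consist of the zero subgroup and the rank-two subgroups of $\ZZ^2$. The map $\Lambda\mapsto{\sim_\Lambda}$ is an order isomorphism from $\mathcal L$ onto the set of fine spectra of linear quasigroups, both ordered by inclusion. These spectra form a lattice in which the meet is intersection.
\end{theorem}

\begin{proof}
The map is onto by Theorem~\ref{thm:spectra} and Lemma~\ref{lem:rank}. By the definition of $\sim_\Lambda$, it preserves inclusions and intersections. Suppose that ${\sim_\Lambda}\subseteq{\sim_{\Lambda'}}$; we claim that $\Lambda\subseteq\Lambda'$. This is clear if $\Lambda$ is zero. Otherwise take $t,t'$ from Lemma~\ref{lem:pair}. By Corollary~\ref{cor:gaps} we have $t\sim_\Lambda t'$, hence $t\sim_{\Lambda'}t'$, and so $\Lambda'$ contains the generators $\delta_i$ of $\Lambda$. Finally, the rank-two subgroups are those of finite index, so $\mathcal L$ is closed under sums and intersections.
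\end{proof}

\end{document}
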